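# Faster Lawler–Moore algorithms for tardy jobs, lateness and weighted completion time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Hermelin, Koana and Shabtay recently accelerated the Lawler–Moore dynamic program for three scheduling problems on a fixed number $m$ of identical machines. We improve their bounds. Let $p$ be the largest processing time.

- For the weighted number of tardy jobs, we reduce $O(n^2p^{2m-1})$ to $O(n\log n+np^{2m})$.
- For maximum lateness, we reduce $O(np^{2m-2})$ to $\tilde O(np^{2m-3})$.
- For total weighted completion time with processing times and weights at most $U$, we reduce $O(nU^{2m-2})$ to $\tilde O(nU^{2m-5/2})$. For $m\ge4$, randomization gives $\tilde O(nU^{2m-3})$.

## 1. Introduction

There are $n$ jobs with positive integer processing times $p_j$, positive integer weights $w_j$, and nonnegative integer due dates $d_j$. Write
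$$p=\max_j p_j,\qquad w=\max_j w_j,\qquad P=\sum_j p_j .$$
The number $m$ of machines is a constant. Arithmetic on numbers polynomial in $n$ and the input values has unit cost. The notation $\tilde O$ hides factors polylogarithmic in $n$, $p$ and $w$.

### Previous results

Lawler and Moore [1] solve $Pm\|L_{\max}$ and $Pm\|\sum w_jC_j$ in time $O(nP^{m-1})$, and $Pm\|\sum w_jU_j$ in time $O(nP^m)$. The main theorem of Bringmann, Hermelin, Koana and Shabtay [2], which builds on Klein, Polak and Rohwedder [3], gives the middle column below. I know of no later improvement of these three bounds.

| Problem | Bound in [2] | This paper |
|---|---|---|
| Weighted tardy jobs | $O(nPp^{2m-2})$ | $O(n\log n+n\min\{P,p^2\}^m)$ |
| Maximum lateness | $O(np^{2m-2})$ | $\tilde O(Pp^{2m-4})$ |
| Weighted completion time, $p,w\le U$ | $O(nU^{2m-2})$ | $\tilde O(nU^{2m-5/2})$; randomized $\tilde O(nU^{2m-3})$ if $m\ge4$ |

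The general form of the last bound in [2] is $O(n\min\{p,w\}^{2m-2})$.

Other results use different parameters or treat special cases:

- Jansen, Schumacher and Wambsganz [4] solve $Pm\|\sum w_jU_j$ in time $\tilde O(n+d_{\max}^{m+1})$. This is incomparable with our bound in general. Ours is never worse when $d_{\max}=\Omega(P)$.
- Fischer and Wennmann [5] solve the special case $w_j=p_j$ in time $\tilde O(P^m)$.
- Hermelin, Koana and Shabtay [6] gave an earlier algorithm for $Pm\|\sum w_jC_j$ when both $p$ and $w$ are small. It groups jobs by efficiency.

### New results

**Theorem 1.**

(a) For $m\ge1$, $Pm\|\sum w_jU_j$ can be solved in time $O(n\log n+n\min\{P,p^2\}^m)$.

(b) $1\|\sum w_jU_j$ can be solved in time $O(n\log n+nw^2+nw\log p)$.

Part (a) is never slower than [2]. For polylogarithmic $p$, it replaces quadratic time by near-linear time.

The first open question of [2] asks for time $w^{O(1)}n$. Part (b) achieves this for $m=1$, up to logarithmic factors. For $m\ge2$ it is impossible unless P = NP, because the unit-weight problem contains Partition.

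**Theorem 2.** For $m\ge2$, $Pm\|L_{\max}$ can be solved in time $\tilde O(Pp^{2m-4})\le\tilde O(np^{2m-3})$. In particular, $P2\|L_{\max}$ can be solved in time $\tilde O(P)$.

**Theorem 3.** Let $a=\min\{p,w\}$ and $b=\max\{p,w\}$.

(a) $Pm\|\sum w_jC_j$ can be solved in time
$$\tilde O\big(na^{5/4}b^{1/4}\big)\ \text{ if } m=2,\qquad 
\tilde O\Big(na^{2m-2}\big(a^{-1/2}+\sqrt{b/a^3}\,\big)\Big)\ \text{ if } m\ge3 .$$
The same algorithm also runs in time $\tilde O(n+a^{2m-1}b)$.

(b) For $m\ge4$, a randomized algorithm finds an optimal schedule with probability at least $1-1/n$ in time $\tilde O(na^{2m-4}b)$.

Theorem 3 saves a polynomial factor over [2], for every $m\ge2$, whenever $b\le a^{3-\varepsilon}$. I do not obtain a general saving when $b\ge a^3$. All algorithms except that of Theorem 3(b) are deterministic.

### Methods and credit

Theorem 1 rests on proximity to a linear program, in the spirit of [7, 8]. Our program can have many fractional variables, so we prove proximity of *prefix sums*.

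Theorem 2 combines the load bound of [2, 3] with the dynamic-string technique of [5]. We charge the work to the boundary of the window of states, rather than to its volume.

Theorem 3 rests on a new structural fact: a suitable optimal schedule can be badly unbalanced only where the input has few distinct job types. The proof uses a quadratic form of the objective that goes back to [9]. It also uses a subset-sum lemma of the kind developed for Knapsack in [10, 11].

## 2. Smooth assignments

Let $e_j=w_j/p_j$ be the *efficiency* of job $j$. For the due-date problems, number the jobs by nondecreasing due date. For $\sum w_jC_j$, number them by nonincreasing efficiency. By the rules of Jackson and Smith, each machine may process its jobs in this order. For $\sum w_jU_j$, we regard tardy jobs as rejected and maximize the accepted weight.

An *assignment* places each accepted job on a machine. Let $L_i(j)$ be the load of machine $i$ from jobs $1,\dots,j$. Put
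$$P_j=\sum_{l\le j}p_l,\qquad Q_j=\sum_iL_i(j)^2,\qquad g(j)=\max_iL_i(j)-\min_iL_i(j).$$
We call $g(j)$ the *gap*. For a job set $A$, let $p(A)$ be its total processing time. We also call $p_j$ the *size* of job $j$.

In due-date order, all accepted jobs are on time exactly when $\max_iL_i(j)\le d_j$ for every $j$. Similarly,
$$L_{\max}=\max_j\big(\max_iL_i(j)-d_j\big).$$

In efficiency order, put $e_{n+1}=0$ and $\lambda_j=e_j-e_{j+1}\ge0$. Since $Q_j-Q_{j-1}=2p_jC_j-p_j^2$, we have
$$w_jC_j=\tfrac{e_j}{2}(Q_j-Q_{j-1})+\tfrac12w_jp_j,\qquad
\sum_jw_jC_j=\tfrac12\sum_j\lambda_jQ_j+\tfrac12\sum_jw_jp_j. \tag{1}$$

*List scheduling* puts each job on a currently least loaded machine. By induction, it satisfies $g(j)\le\max_{l\le j}p_l$.

The following lemma is folklore.

**Lemma 4.** Two multisets of integers in $[1,N]$, each with at least $N$ elements, have a common subset sum in $[1,N^2]$.

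*Proof.* Take $N$ elements of each, with prefix sums $x_0,\dots,x_N$ and $y_0,\dots,y_N$. Assume $x_N\le y_N$. For each $u$, let $v(u)$ be least with $y_{v(u)}\ge x_u$. The $N+1$ differences $y_{v(u)}-x_u$ lie in $[0,N-1]$, so two coincide. Subtracting gives the common sum. ∎

A *transfer* reassigns jobs between two machines $h,i$ so that, for each $l$, an amount $s_l$ moves from $L_h(l)$ to $L_i(l)$. We require
$$s_l=0\quad\text{or}\quad 0<s_l<L_h(l)-L_i(l),$$
and that some $s_l$ is nonzero. An assignment is *smooth* if it admits no transfer.

A transfer increases no $\max_iL_i(l)$ and no $Q_l$, and it decreases $\sum_lQ_l$. Hence every assignment can be made smooth while keeping its accepted set and feasibility, and without worsening its objective value.

The next lemma is a form of the swapping argument of [2, 3].

**Lemma 5.** Every smooth assignment has the following properties.

1. $g(n)\le p$.
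2. Suppose $D=L_h(j)-L_i(j)\ge2p$. Let $[\alpha,\beta]$ be the maximal interval containing $j$ on which $L_h-L_i>D/2$. Let $A$ be the jobs of $h$ in $[\alpha,j]$, and $B$ the jobs of $i$ in $[j+1,\beta+1]$. Then $p(A),p(B)\ge D/2$, and the sizes in $A$ and $B$ have no common subset sum in $[1,D/2]$.
3. $g(j)<2p^2$ for all $j$.

*Proof.* (1) If $L_h(n)-L_i(n)>p$, moving the last job of $h$ to $i$ is a transfer.

(2) The difference $L_h-L_i$ is at most $D/2$ at indices $0$ and $n$, so $1\le\alpha\le\beta<n$. It rises by at least $D/2$ from $\alpha-1$ to $j$, and falls by at least $D/2$ from $j$ to $\beta+1$. This gives $p(A),p(B)\ge D/2$.

Exchanging subsets of equal positive size at most $D/2$ would give $0\le s_l\le D/2$ on $[\alpha,\beta]$ and $s_l=0$ elsewhere. That would be a transfer.

(3) If $D\ge2p^2$, then $|A|,|B|\ge p$, and Lemma 4 contradicts (2). ∎

## 3. Weighted number of tardy jobs

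Consider the linear program
$$\max\sum_je_jy_j\quad\text{subject to}\quad 0\le y_j\le p_j,\qquad Y_j:=\sum_{l\le j}y_l\le md_j\quad\text{for all } j .$$
This is the classical matroid problem of scheduling unit jobs with deadlines, where job $j$ supplies $p_j$ units of value $e_j$ and deadline $md_j$. To solve it, scan the jobs in order. Insert all units of job $j$, then discard least valuable units until at most $md_j$ remain. A heap with one entry per job does this in time $O(n\log n)$.

Fix the resulting optimum $y$. Let $\theta_j$ be the sum of the optimal dual multipliers of the prefix constraints $j,\dots,n$. Then $\theta_1\ge\dots\ge\theta_n\ge\theta_{n+1}=0$, and complementary slackness gives
$$y_j<p_j\Rightarrow e_j\le\theta_j,\qquad y_j>0\Rightarrow e_j\ge\theta_j,\qquad Y_j<md_j\Rightarrow\theta_j=\theta_{j+1}. \tag{2}$$
Replacing $\theta_j$ by $\min\{\theta_j,w\}$ preserves (2), so assume $\theta_1\le w$.

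For a feasible accepted set, put $z_j=p_j$ if $j$ is accepted and $z_j=0$ otherwise. Let $Z_j=\sum_{l\le j}z_l$ and $\delta_j=Z_j-Y_j$. Note that $Z_j\le md_j$. By (2):

- A *surplus* job, meaning $z_j>y_j$, is accepted and has $e_j\le\theta_j$.
- A *deficit* job, meaning $z_j<y_j$, is rejected and has $e_j\ge\theta_j$.
- If $\delta_j>0$, then $\theta_j=\theta_{j+1}$.

### 3.1 Proximity of loads

**Lemma 6.** Some optimal accepted set has $|\delta_j|<4mp^2$ for every $j$.

*Proof.* Choose an optimal accepted set minimizing $\sum_l|\delta_l|$, and a smooth feasible assignment of it. Suppose $|\delta_j|\ge4mp^2$. Let $[\alpha,\beta]$ be the maximal interval containing $j$ on which $\delta_l$ has the sign of $\delta_j$ and $|\delta_l|>3mp^2$. Since $\delta_0=0$, we have $\alpha\ge1$.

*Case $\delta_j>0$.* Here $\theta$ is constant on $[\alpha,\beta+1]$. Job $\alpha$ is a surplus job, so $\theta_\alpha\ge e_\alpha>0$. Therefore $\beta<n$.

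The surplus jobs in $[\alpha,j]$ have total size at least $mp^2$, so some machine holds at least $p$ of them. Likewise, $[j+1,\beta+1]$ contains at least $p$ deficit jobs. By Lemma 4, there are a set $A$ of these surplus jobs on one machine and a set $B$ of these deficit jobs with $0<p(A)=p(B)\le p^2$.

Replace $A$ by $B$ on that machine. No prefix load increases, because $A$ precedes $B$. The result is feasible.

*Case $\delta_j<0$.* For $l\in[\alpha,\beta]$, Lemma 5 shows that every machine satisfies
$$L_i(l)\le Z_l/m+2p^2<Y_l/m-p^2\le d_l-p^2. \tag{3}$$
Job $\alpha$ is a deficit job. If $\beta=n$, we could accept it as well, contradicting optimality. So $\beta<n$.

As in the first case, there are deficit jobs $B\subseteq[\alpha,j]$ and surplus jobs $A\subseteq[j+1,\beta+1]$, with $A$ on one machine, such that $0<p(A)=p(B)\le p^2$. Replace $A$ by $B$ on that machine. Prefix loads increase only on $[\alpha,\beta]$, and by at most $p^2$. By (3), the result is feasible.

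In both cases, every job of $B$ is at least as efficient as every job of $A$. This follows from constancy of $\theta$ in the first case and from monotonicity in the second. So the accepted weight does not decrease.

Also, $\delta_l$ changes only on $[\alpha,\beta]$, where it moves towards zero by at most $p^2$. At least one $\delta_l$ changes. This contradicts the minimality of $\sum_l|\delta_l|$. ∎

**Proof of Theorem 1(a).** By Lemmas 5 and 6, some optimal assignment satisfies, for all $i$ and $j$,
$$|L_i(j)-Y_j/m|\le6p^2,\qquad 0\le L_i(j)\le\min\{d_j,P\}.$$
At step $j$, keep only load vectors in this box. For each, store the largest accepted weight that reaches it. There are $O(\min\{P,p^2\}^m)$ vectors per step. Each has $m+1$ possible predecessors, since job $j$ is either rejected or placed on one machine. Every path in this dynamic program is a feasible solution, and an optimal one is retained. ∎

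### 3.2 Proximity of weights on one machine

Let $m=1$, and put $\omega_j=\sum_{l\le j}e_l(z_l-y_l)$. Summation by parts gives
$$\omega_j=\theta_{j+1}\delta_j-\Gamma_j,\qquad
\Gamma_j=\sum_{l\le j}\Big[(\theta_l-e_l)(z_l-y_l)+(\theta_l-\theta_{l+1})(-\delta_l)\Big]. \tag{4}$$
Both products in the bracket are nonnegative. Thus $0\le\Gamma_j\le\Gamma_n=-\omega_n$. For an optimal accepted set, $\Gamma_n$ equals the difference $\Gamma$ between the LP optimum and the integral optimum.

**Lemma 7.** We have $\Gamma\le w(1+\ln p)$. Moreover, some optimal accepted set has $|\omega_j|<2w^2+\Gamma$ for every $j$.

*Proof.* For the first claim, round $y$ by accepting $j$ exactly when $y_j>0$ and $Z_{j-1}+p_j\le Y_j$. Then $Z_j\le Y_j$ for all $j$, so this solution is feasible.

It differs from $y$ only where $0<y_j<p_j$, and there $e_j=\theta_j$. So the first product in (4) vanishes. By induction, $-\delta_l$ is at most the largest $p_v$ with $v\le l$ and $y_v>0$, or zero if there is none. By (2), this is at most $\min\{p,w/\theta_l\}$. Hence
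$$\Gamma\le\sum_l(\theta_l-\theta_{l+1})\min\{p,w/\theta_l\}\le\int_0^w\min\{p,w/x\}\,dx=w(1+\ln p).$$

For the second claim, choose an optimal set minimizing $\sum_l|\omega_l|$. Suppose $|\omega_j|\ge2w^2+\Gamma$. Let $[\alpha,\beta]$ be the maximal interval containing $j$ on which $\omega_l$ has the sign of $\omega_j$ and $|\omega_l|>w^2+\Gamma$. Since $\omega_0=0$ and $\omega_n=-\Gamma$, we have $1\le\alpha\le\beta<n$.

Each job changes $\omega$ by at most $w$. So one of $[\alpha,j]$ and $[j+1,\beta+1]$ contains at least $w$ surplus jobs, and the other contains at least $w$ deficit jobs. Lemma 4 gives surplus jobs $A$ and deficit jobs $B$ of equal total *weight* $s\in[1,w^2]$. Replace $A$ by $B$. We check feasibility.

If $\omega_j>0$, then $A$ precedes $B$. By (4), $\delta_l>0$ on $[\alpha,\beta]$, so $\theta$ is constant on $[\alpha,\beta+1]$. Hence $p(B)\le p(A)$, and no prefix load increases.

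If $\omega_j<0$, then $B$ precedes $A$. Monotonicity of $\theta$ gives $p(B)\le p(A)$, so loads can increase only at indices $l\in[\alpha,\beta]$. There (4) gives $\theta_{l+1}\delta_l<-w^2$, and in particular $\theta_{l+1}>0$. Jobs of $B$ up to index $l$ have efficiency at least $\theta_{l+1}$. They therefore add load at most
$$s/\theta_{l+1}<-\delta_l\le d_l-Z_l .$$

In both cases the new set is feasible and optimal, and $\sum_l|\omega_l|$ is smaller. This is a contradiction. ∎

**Proof of Theorem 1(b).** For each $j$ and each accepted weight, store the minimum feasible load. Keep only weights within $2w^2+w(1+\ln p)+1$ of the centre $\sum_{l\le j}e_ly_l$. It suffices to know the centres to additive error one, so round each summand to a multiple of $1/n$.

By induction, the entry at the prefix weight of the solution from Lemma 7 is at most its load $Z_j$. So the optimum is found. Each of the $O(n(w^2+w\log p))$ entries takes constant time. ∎

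## 4. Maximum lateness

We use the deterministic dynamic-string data structure of Kempa and Kociumaka [12], as stated in [5, §3.1]. It maintains a collection of strings under creation of a letter, concatenation, splitting, letter access and longest-common-prefix queries. Operands are retained. Each operation takes time polylogarithmic in the total length and the number of operations.

In particular, we can rotate a string or change a letter in polylogarithmic time. We can also list the $k$ positions where two strings of equal length differ in time $\tilde O(k+1)$.

**Proof of Theorem 2.** Let $z_0=\lceil\max_j(P_j/m-d_j)\rceil$. By averaging and by list scheduling, the optimum lies in $[z_0,z_0+p]$. Use binary search, adding the tested value to all due dates. It remains to decide whether all jobs can be on time.

*The states.* Put $R=2p^2$ and $d_0=0$. Define
$$\mathrm{lo}_j=\lfloor P_j/m\rfloor-R,\qquad \mathrm{hi}_j=\min\{d_j,\lfloor P_j/m\rfloor+R\}.$$
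Both sequences are nondecreasing. By Lemma 5, a feasible instance has an assignment whose loads at each step $j$ all lie in $[\mathrm{lo}_j,\mathrm{hi}_j]$.

Represent a load vector by its first $m-1$ coordinates. The last coordinate is determined by the total $P_j$. Let $\mathbf u_i$ denote the unit vectors. Starting from $S_0=\{0\}$, define
$$T_j=S_{j-1}\cup\bigcup_{i<m}(S_{j-1}+p_j\mathbf u_i).$$
Obtain $S_j$ from $T_j$ by deleting every vector for which one of the $m$ loads lies outside $[\mathrm{lo}_j,\mathrm{hi}_j]$. The instance is feasible exactly when $S_n\ne\emptyset$.

*There are few changes.* All loads of a vector in $T_j$ lie in
$$[\mathrm{lo}_{j-1},\ \mathrm{hi}_{j-1}+p_j]. \tag{5}$$
A deleted vector has some load in $[\mathrm{lo}_{j-1},\mathrm{lo}_j)$ or in $(\mathrm{hi}_j,\mathrm{hi}_{j-1}+p_j]$. Each of these intervals contains at most $p_j$ integers.

We can list all load vectors of total $P_j$ that satisfy (5) and violate the new bounds. To do so, choose the offending coordinate, its value, and $m-2$ further coordinates. This gives $O(p_jR^{m-2})$ *deletion candidates* at step $j$, and $O(PR^{m-2})$ over all steps.

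Also $|S_n|=O(PR^{m-2})$, because the first coordinate lies in $[0,P]$. The number of insertions is at most the number of deletions plus $|S_n|$. Therefore
$$\sum_j|T_j\setminus S_{j-1}|=O(PR^{m-2}). \tag{6}$$

*Finding the changes.* Let $M$ be the least power of two exceeding $2R+p$. Encode a vector $x$ by
$$\sum_{i<m}x_iM^{i-1}\bmod M^{m-1}.$$
On the box given by (5), this encoding is injective and can be inverted in constant time. Store the indicator string of the encoded current set. The initial all-zero string is built with $O(\log M)$ concatenations.

The string of $S_{j-1}+p_j\mathbf u_i$ is a rotation of the string of $S_{j-1}$. The two sets have equal cardinality, so their strings differ in exactly
$$2\,|(S_{j-1}+p_j\mathbf u_i)\setminus S_{j-1}|\le2\,|T_j\setminus S_{j-1}|$$
positions. List these positions for all $i<m$. Then set the bits of the new vectors and clear the bits of the deletion candidates. By (6), the total time is $\tilde O(n+PR^{m-2})=\tilde O(Pp^{2m-4})$.

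To recover a schedule, record the step and machine of each insertion, and trace backwards. If the current vector was not inserted at step $j$, put job $j$ on machine $m$. ∎

## 5. Total weighted completion time

Interchanging $p_j$ with $w_j$ and reversing the order on each machine preserves the objective. This observation is due to Hall and Chudak; see [2, §4]. We may therefore assume $p\le w$, so that $a=p$ and $b=w$.

The *type* of job $j$ is the pair $(p_j,w_j)$. Break efficiency ties by size, so that each type is consecutive. Fix a smooth optimal assignment.

### 5.1 A budget for imbalance

**Lemma 8.** Every optimal assignment satisfies $\sum_j\lambda_j\,g(j)^2\le mpw$.

*Proof.* Put
$$V_j=Q_j-P_j^2/m=\sum_i\big(L_i(j)-P_j/m\big)^2.$$
Then $g(j)^2/2\le V_j\le m\,g(j)^2/4$. By (1), an optimal assignment minimizes $\sum_j\lambda_jV_j$.

For $l\le j$ we have $p_l=w_l/e_l\le w/e_j$. So list scheduling has gap at most $\min\{p,w/e_j\}$ at step $j$. Comparing the optimum with list scheduling gives
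$$\frac12\sum_j\lambda_jg(j)^2\le\frac m4\sum_j\lambda_j\min\{p,w/e_j\}^2\le\frac m4\int_0^\infty\min\{p,w/x\}^2\,dx=\frac{mpw}{2}.\qquad∎$$

### 5.2 A subset-sum lemma

We use two classical theorems.

- **Sunflower lemma** [13]. A family of more than $\rho!\,t^\rho$ sets of size $\rho$ contains $t+1$ sets whose pairwise intersections are all equal.
- **Zero-sum theorem** (Szemerédi, with the constant due to Olson [14]). Every subset of a finite abelian group $G$ with at least $3\sqrt{|G|}$ elements has a nonempty subset with sum zero.

The use of sunflowers to find progressions in subset sums is due to Erdős and Sárközy [15].

**Lemma 9.** Let $r\ge1$ be an integer, $\rho=\lceil\log_2(2p)\rceil$, and $\tau=\lceil32\rho^3\sqrt{rp}\,\rceil$. Let $A,B$ be multisets of integers in $[1,p]$. Suppose that $|A|\ge\tau$, that no value occurs more than $r$ times in $A$, and that $B$ has sum at least $2\tau p$. Then $A$ and $B$ have a common subset sum in $[1,\tau p]$.

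*Proof.* Greedily form $\tau$ disjoint bundles from $B$, each with sum in $[p,2p)$. Put $t=\lfloor\tau/(4\rho^2)\rfloor$, so that $t\ge7\rho\sqrt{rp}$.

A set of $\rho$ bundles has one of at most $\rho p<4^\rho$ possible sums. Hence the number of such sets with the most common sum exceeds
$$4^{-\rho}\binom{\tau}{\rho}\ge\Big(\frac{\tau}{4\rho}\Big)^\rho\ge\rho!\,t^\rho .$$
Apply the sunflower lemma and remove the common intersection. We obtain at least $t$ disjoint submultisets of $B$ with the same sum $q$, where $p\le q<2\rho p$. Thus $q,2q,\dots,tq$ are subset sums of $B$.

Take $t$ elements of $A$. Map the $v$-th copy of a value $x$ to $(x,v)\in\mathbb Z_q\times\mathbb Z_r$. The images are distinct, and $t\ge3\sqrt{qr}$. By the zero-sum theorem, some nonempty subset of these elements has sum divisible by $q$. This sum is positive and at most $tp\le tq$, so it is also a subset sum of $B$. ∎

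### 5.3 Large gaps force few types

Let $k$ range over the powers of two in $[1,p]$. A *$k$-block* is a set $I=\{u+1,\dots,u+k\}\cap[1,n]$ with $k\mid u$. It is *complete* if it contains $k$ jobs.

Put $r_k=1+\lfloor mw/k^2\rfloor$, and let $\tau_k$ be the value of $\tau$ in Lemma 9 for $r=r_k$. Thus
$$\tau_k=\tilde O\big(\sqrt p+\sqrt{pw}/k\big).$$
A complete $k$-block $I$ is

- *light* if $\sum_{l\in I}\lambda_l\le mw/(k^2p)$;
- *sparse* if it contains at most $m\tau_k$ types.

Both properties depend only on the input. They can be determined for all blocks in time $\tilde O(n)$.

**Lemma 10.** If $g(j)\ge12kp$, then the $k$-block $I$ containing $j$ is complete, light and sparse.

*Proof.* Each difference of two loads changes by at most $p$ per job. Since $g(n)\le p$, the block is complete. Write $I=\{u+1,\dots,u+k\}$. Throughout $I$ we have $g(l)\ge kp$, so Lemma 8 shows that $I$ is light.

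Efficiencies within $I$ therefore differ by at most $mw/(k^2p)$. Two jobs of equal size in $I$ have weights differing by at most $mw/k^2$. So each size occurs in at most $r_k$ types in $I$.

Fix a machine $h$. Some machine $i$ has $|L_h(j)-L_i(j)|\ge6kp$. On $[u,u+k]$, the difference $L_h-L_i$ keeps its sign, has absolute value at least $5kp$, and varies by at most $kp$.

If the difference is positive, apply Lemma 5(2) to $(h,i)$ at index $u+k$. If it is negative, apply Lemma 5(2) to $(i,h)$ at index $u$. In either case, one of the two resulting job sets contains all jobs of $h$ in $I$. The other has total size at least $2kp$. The two sets have no common subset sum in $[1,2kp]$.

Suppose $h$ had $\tau_k$ jobs of distinct types in $I$. Then $\tau_k\le k$, and the sizes of these jobs have multiplicity at most $r_k$. Lemma 9 would give a common subset sum in $[1,kp]$, a contradiction.

Thus each machine has fewer than $\tau_k$ types in $I$, and $I$ is sparse. ∎

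### 5.4 Proof of Theorem 3(a)

Let $k_j$ be the largest $k$ for which the $k$-block containing $j$ is sparse. It exists because every 1-block is sparse. We claim that
$$g(j)<24pk_j. \tag{7}$$
Otherwise $k=2k_j$ satisfies $12kp\le g(j)<2p^2$. Then $k\le p$, and Lemma 10 contradicts the choice of $k_j$.

Call the last index of each type a *checkpoint*. At checkpoint $j$, keep the $O((pk_j)^{m-1})$ load vectors with total $P_j$ and gap below $24pk_j$. For each vector $L$, store the minimum cost $F_j(L)$ of reaching it through retained states. Start from the zero vector at index $0$.

Suppose consecutive checkpoints $j<j'$ enclose jobs of size $c$ and efficiency $e$. A vector $L'$ can follow $L$ exactly when $L\le L'$ and $L\equiv L'\pmod c$ coordinatewise. The number of jobs used is automatically correct, because both totals are fixed. By (1),
$$F_{j'}(L')=\tfrac e2\|L'\|_2^2+\tfrac12(j'-j)ec^2+\min_{\substack{L\le L'\\ L\equiv L'\ (\mathrm{mod}\ c)}}\Big(F_j(L)-\tfrac e2\|L\|_2^2\Big). \tag{8}$$

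Within a residue class, this is an orthogonal range-minimum query in constant dimension. Range trees therefore evaluate (8) in time near-linear in the sizes of the two tables. By (7), the dynamic program finds an optimum.

There are at most $n/k$ complete $k$-blocks. A sparse one contains at most $\min\{k,m\tau_k\}$ checkpoints. The total time is therefore
$$\tilde O\left(n\max_{1\le k\le p}(pk)^{m-1}\min\Big\{1,\ \frac{\sqrt p}{k}+\frac{\sqrt{pw}}{k^2}\Big\}\right).$$

For $m=2$, the expression being maximized is at most
$$p\Big(\sqrt p+\min\{k,\sqrt{pw}/k\}\Big)\le2p\,(pw)^{1/4},$$
using $p\le w$. For $m\ge3$, it is at most
$$p^{m-1}\big(k^{m-2}\sqrt p+k^{m-3}\sqrt{pw}\big)\le p^{2m-2}\Big(p^{-1/2}+\sqrt{w/p^3}\Big).$$

Finally, there are at most $pw$ checkpoints, each with $O(p^{2m-2})$ states. This gives the bound $\tilde O(n+p^{2m-1}w)$. ∎

### 5.5 Proof of Theorem 3(b)

If $w>p^2$, the bound $O(np^{2m-2})$ of [2] suffices. So assume $p\le w\le p^2$, and put $K=(pw)^{1/3}$. Then $\sqrt p\le K\le p$.

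Redefine $k_j$ as the largest $k$ for which the $k$-block containing $j$ is *light*, or as $1$ if there is none. The proof of (7) applies unchanged.

A *class* consists of all jobs with one efficiency. Its *boundaries* are its last index and the index just before its first job. By (1), the cost depends only on the loads at class boundaries. We may therefore reorder or reassign jobs inside a class, provided these loads stay the same.

Fix a class. Let $q$ be the denominator of its efficiency in lowest terms, and put $t=p/q$. All its sizes are multiples of $q$, so it has at most $t$ types. Distinct fractions with denominators $q$ and at most $p$ differ by at least $1/(qp)$. Hence
$$t\le p^2\lambda_j\quad\text{at each boundary } j\ge1 \text{ of the class.} \tag{9}$$
Let $\Delta$ be the largest value of $24pk_j$ over these boundaries. By (7), it bounds the gaps at both ends of the class.

Divide the jobs of each size into *packets* of $m$ jobs, and make each leftover job a packet by itself. A packet is *neutral* if it has exactly one job on every machine.

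**Claim.** The class can be reassigned, keeping its total load on each machine, so that the non-neutral packets have total size $O(\Delta+pt)$.

*Proof.* Let $N_{c,i}$ count the jobs of size $c$ in the class on machine $i$. Among assignments with the required totals, minimize $\sum_{c,i}N_{c,i}^2$.

Fix machines $h,i$. Let $A$ contain $\lfloor(N_{c,h}-N_{c,i})^+/2\rfloor$ copies of each size $c$, where $x^+=\max\{x,0\}$. Define $B$ with $h$ and $i$ interchanged. Exchanging nonempty submultisets of equal sum would decrease $\sum N_{c,i}^2$. By Lemma 4, applied after dividing by $q$, one of $A,B$ has fewer than $t$ elements.

Consequently, one of the sums
$$\sum_cc\,(N_{c,h}-N_{c,i})^+,\qquad\sum_cc\,(N_{c,i}-N_{c,h})^+$$
is at most $3pt$. These two sums differ by at most $2\Delta$. Hence
$$\sum_cc\,|N_{c,h}-N_{c,i}|\le6pt+2\Delta .$$

For each size $c$, relabel identical jobs so that $\min_iN_{c,i}$ packets are neutral. Summing the last inequality over all pairs of machines bounds the total size of the remaining packets. ∎

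Apply the claim to every class, and fix the resulting optimal assignment. The algorithm treats two kinds of classes.

**Classes with $t\le K$.** Process the types one at a time using (8). By the claim, the gap at each checkpoint is $O(\Delta+pK)$, so we retain only such states.

Each checkpoint costs $\tilde O((pK)^{m-1}+\Delta^{m-1})$. The first terms sum to $\tilde O(n(pK)^{m-1})$ over all classes. They also absorb the second terms of classes with $\Delta=24p$.

Otherwise $\Delta=24pk_j$ for a boundary $j$ with $k_j>1$. By (9), the second terms for this class sum to $\tilde O(p^2\lambda_j(pk_j)^{m-1})$. Charge this amount to $j$. Each boundary is charged at most twice.

For a fixed $k>1$, all indices with $k_j=k$ lie in light $k$-blocks. Their total charge is therefore
$$\tilde O\Big(\frac nk\cdot\frac{w}{k^2p}\cdot p^2(pk)^{m-1}\Big)=\tilde O\big(np^mwk^{m-4}\big)\le\tilde O\big(np^{2m-4}w\big),$$
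since $m\ge4$ and $k\le p$. There are only logarithmically many values of $k$.

**Classes with $t>K$.** If a boundary has $k_j>1$, then (9) and lightness give $K<mpw/k_j^2$. So $k_j=O(K)$, and $\Delta=O(pK)$.

Put the packets in uniformly random order, as is done with items in some Knapsack algorithms [16]. We show that the gap remains $\tilde O(pK)$ with high probability.

Fix machines $h,i$, and let $x_v$ be the contribution of packet $v$ to $L_h-L_i$. Neutral packets contribute zero. Thus
$$|x_v|\le mp,\qquad \sum_v|x_v|=O(p^2),\qquad \Big|\sum_vx_v\Big|\le2\Delta .$$
In particular, $\sum_vx_v^2=O(p^3)$.

For the analysis, generate the order from independent uniform keys in $[0,1]$, and condition on the key of one packet. The other packets then precede it independently, all with the same probability. Their total contribution has mean of absolute value at most $2\Delta+mp$.

By Hoeffding's inequality, this contribution is within $O(p^{3/2}\sqrt{\log(2n)})$ of its mean, except with probability at most $1/(mn)^2$. Take a union bound over all packets in all classes and all pairs of machines. With probability at least $1-1/n$, the gap throughout these classes is
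$$O\big(\Delta+p^{3/2}\sqrt{\log(2n)}\big)=\tilde O(pK).$$

Process these classes job by job, retaining only states within this gap bound. This takes time $\tilde O(n(pK)^{m-1})$.

Finally,
$$(pK)^{m-1}=p^{m-1}\cdot pw\cdot K^{m-4}\le p^{2m-4}w .$$
Both kinds of classes therefore meet the stated time bound. Every path in the dynamic program is a schedule with its true cost, and an optimal path is retained with probability at least $1-1/n$. ∎
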